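\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\O{\mathcal{O}}
\def\XX{\mathfrak{X}}
\def\proof{\noindent{\bf Proof. }}
\def\endproof{\hfill$\square$\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Hyperplane arrangements, tame weights and exponents at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We fix an essential arrangement $\A$ of affine hyperplanes $H_i=\{\ell_i=0\}$, $1\le i\le d$, in $\C^{n+1}$, with complement $M$. A vector of weights $e\in\C^d$ gives a master function and a logarithmic form
$$f_e=\prod_i\ell_i^{e_i},\qquad \omega_e=\sum_i e_i\frac{d\ell_i}{\ell_i}.$$
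The topology of $f_e$ far from the origin is governed by its Milnor set, see \cite{NZ}. This is the set of points of $M$ where the level of $f_e$ is singular or tangent to a sphere centered at the origin. Dimca proved in \cite[Theorem 2.1]{D} that for positive integer weights $f_e$ is {\em $M_0$-tame}: $|f_e|$ tends to infinity along every sequence in the Milnor set which tends to infinity.

Later work treats more general weights. Kohno and Pajitnov \cite{KP} obtain gradient estimates and a Morse theory for $|f_e|$ when the weights are positive reals. If no dense edge has weight zero, the critical points are isolated and their Milnor numbers add up to $|\chi(M)|$, see \cite{V}. For nonresonant complex weights, Fan and Wang \cite{FW} study a tameness property of $\omega_e$ in a complete K\"ahler metric. Sattelberger and van der Veer \cite{SV} find the hyperplanes of weights along which critical points leave $M$. These results leave two questions about the Milnor set:

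(i) for exactly which weights is $f_e$ $M_0$-tame?

(ii) at what rate does $f_e$ grow on this set?

\medskip
This note answers both. Add to $\A$ the hyperplane at infinity $H_0$. For an edge $W\subset H_0$, let $\kappa(W)$ be the total weight of the hyperplanes not containing $W$. Such an edge is {\em dense} if the localization at $W$ is irreducible, and {\em rigid} if the restriction to $W$ is irreducible too.

For positive weights, the Milnor set splits near infinity into pieces on which $|f_e|$ is comparable to $|z|^\kappa$. We show that {\em the exponents $\kappa$ which occur are exactly the numbers $\kappa(W)$ with $W\subset H_0$ dense} (Theorem \ref{exp}). For real weights of any sign and $\chi(M)\ne0$, we show that
$$f_e \text{ is $M_0$-tame}\iff \kappa(W)>0\text{ for every rigid edge }W\subset H_0,$$
and that the least of these numbers is then the optimal growth exponent (Theorem \ref{tame}). That theorem also treats complex weights and the case $\chi(M)=0$. No genericity is assumed. When some edge in affine space is resonant, the Milnor set is taken in the stratified sense of Definition \ref{milnor}.

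For integer weights and $\chi(M)\neq0$ we also show that a value of $f_e:M\to\C^*$ is atypical if and only if the Euler characteristic of the fiber jumps (Theorem \ref{atyp}). Such criteria are known for polynomials in two variables \cite{HL} and for isolated singularities at infinity \cite{P}; see \cite{E} for generic projections of very affine varieties. Here the singularities need not be isolated.

Bounding the exponents by residues on a normal crossing model is a standard argument, compare \cite{S}, \cite{SV}. The main task is to prove that they occur, since the equations of the Milnor set are not holomorphic. The analogue for polar quotients of plane curves is in \cite{LMW}. Rigid edges are the flacets of \cite{FS}, and we take the word from \cite{SV}. The bundle $\XX$ used below is due to Huh \cite{H}.

\section{Milnor sets and logarithmic forms}

Put $e_0=-\sum_{i\ge1}e_i$. Let $\hat\ell_0,\dots,\hat\ell_d$ be the homogeneous equations of $H_0,\dots,H_d$; they define the cone of $\A$ in $\C^{n+2}$. An {\em edge} is a nonempty intersection $W\subset\P^{n+1}$ of some of these hyperplanes. It is {\em finite} if $W\not\subset H_0$. We write $\hat W$ for the linear space over $W$, and $W^\circ$ for the set of points of $W$ lying on no further hyperplane. We set
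$$e(W)=\sum_{H_i\supset W}e_i,\qquad \kappa(W)=\sum_{H_i\not\supset W}e_i=-e(W),$$
and call $e(W)$ the weight of $W$.

The hyperplanes containing $W$ give a central arrangement $\A_W$ in the normal space. The others give a central arrangement $\A^W$ in $\hat W$, possibly with repetitions. An essential central arrangement $\CC$ is a product of irreducible ones, its {\em factors}. The weight of a factor is the sum of its $e_i$. If $\CC$ has rank $r$, let $\beta(\CC)$ be $(-1)^{r-1}$ times the Euler characteristic of its projective complement. Then $\beta(\CC)\ge0$, with strict inequality exactly when $\CC$ is irreducible \cite{Cr}, \cite{STV}.

\begin{defi}
An edge $W$ is dense if $\A_W$ is irreducible, and rigid if both $\A_W$ and $\A^W$ are irreducible. A finite edge is neutral if all factors of $\A_W$ have weight zero. The whole space counts as neutral.
\end{defi}

Fix any origin and any Hermitian norm on $\C^{n+1}$, and put $\theta=\partial\log(1+|z|^2)$. For a finite edge $W$, let $\omega^W$ be the restriction to $W^\circ$ of $\sum_{H_i\not\supset W}e_i\,d\ell_i/\ell_i$. For real $e$ and $z\in W^\circ$ we read $|f_e(z)|$ as $\prod_{H_i\not\supset W}|\ell_i(z)|^{e_i}$. Let $R_0$ be the largest norm of a vertex of $\A$. The form $\theta|_W$ vanishes only at the point of $W$ nearest to the origin, and this point has norm at most $R_0$.

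\begin{defi}\label{milnor}
The Milnor set $\Gamma$ consists of the points $z\in W^\circ$, $W$ neutral, at which $\omega^W=c\,\theta|_W$ for some $c\in\C$. For $|z|>R_0$ the number $c=c(z)$ is unique. The set $K(e)$ of exponents consists of the limits of $c(z)$ along sequences in $\Gamma$ tending to infinity.

We call $f_e$ two-sided tame if $0\notin K(e)$. For real $e$, we call it $M_0$-tame if $|f_e(z)|\to\infty$ as $z\to\infty$ in $\Gamma$.
\end{defi}

If no finite dense edge has weight zero, for instance if the weights are positive, only the whole space is neutral. Then $\Gamma$ and $M_0$-tameness are exactly as in \cite{D}.

Let $\pi:Y\to\P^{n+1}$ be obtained by blowing up the dense edges in order of increasing dimension. We recall the following facts from \cite{DP}, \cite{STV}.

\medskip
(Y1) $Y$ is smooth, and $D=Y\setminus M$ is a simple normal crossing divisor. Its components $D_W$ are indexed by the dense edges, and $\pi^*H_i=\sum_{W\subset H_i}D_W$.

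(Y2) The set $D_W^\circ$ of points of $D_W$ on no other component is the product of $W^\circ$ and the projective complement of $\A_W$.

(Y3) Let $W$ be any edge. Over a neighborhood of $x\in W^\circ$, the pair $(Y,D)$ is open in the product of $W$ with one space for each factor $\CC$ of $\A_W$. This space is a line bundle over the model $Y_\CC$ of the projectivized arrangement. Its boundary is the zero section together with the preimage of the boundary of $Y_\CC$. The fiber $\pi^{-1}(x)$ is the product of the zero sections.

\medskip
Put $E=\Omega^1_Y(\log D)$. The kernel of the residue map $E|_{D_W}\to\O_{D_W}$ is the logarithmic cotangent bundle $E_W$ of $D_W$. By the logarithmic Gauss--Bonnet formula \cite{S} and (Y2), the Euler numbers of $E$ and $E_W$ are
\begin{equation}\label{euler}
(-1)^{n+1}\chi(M)\qquad\text{and}\qquad \beta(\A_W)\beta(\A^W).
\end{equation}
The forms $d\ell_i/\ell_i$ generate $E$, see \cite{H}; this also follows from (Y3) by induction on the dimension. Hence
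$$\XX=\{(p,e)\in Y\times\C^d:\ \omega_e(p)=0\}$$
is a vector bundle over $Y$, with total space of dimension $d$.

Write $\omega=\omega_e$ and $D_\infty=\pi^{-1}(H_0)$. Near $H_0$, the form $\theta$ is a smooth form minus the logarithmic differential of a local equation of $H_0$. So $\theta$ is a smooth section of $E$, and
\begin{equation}\label{res}
\operatorname{Res}_{D_W}(\omega-c\theta)=
\begin{cases}c-\kappa(W)&\text{if }W\subset H_0,\\ e(W)&\text{if $W$ is finite.}\end{cases}
\end{equation}
Let $\Sigma\subset Y\times\C$ be the set of pairs $(p,c)$ with $\omega(p)=c\theta(p)$ in $E$.

\begin{lem}\label{lift}
Let $z\in W^\circ$ be a point of $\C^{n+1}$ and let $c\in\C$. There is $p\in\pi^{-1}(z)$ with $(p,c)\in\Sigma$ if and only if $W$ is neutral and $\omega^W=c\theta|_W$ at $z$. For real $e$, the function $|f_e|$ extends continuously from $M$ to a neighborhood of such a point $p$. The ratio of its value at $p$ to $|f_e(z)|$ lies between two positive constants independent of $p$ and $z$.
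\end{lem}

\proof
Use (Y3), with normal coordinates chosen among the $\ell_i$ vanishing at $z$. For these, $d\ell_i=\ell_i\cdot d\ell_i/\ell_i$ vanishes at $p$ as a section of $E$. So a form which is smooth near $z$ has at $p$ only its component along $W$. The equation $\omega=c\theta$ at $p$ therefore splits into $\omega^W=c\theta|_W$ and the equations $\omega_\CC(p)=0$, where $\omega_\CC$ is the part of $\omega$ coming from the factor $\CC$.

If $\omega_\CC(p)=0$, the residue along the zero section, which is the weight of $\CC$, vanishes. Conversely, if this weight vanishes, then $\omega_\CC$ comes from $Y_\CC$, and it has a zero there because $\beta(\CC)\ne0$. Its zero set is compact and meets only boundary components with zero residue. So the product of the $|\ell_i|^{e_i}$ over $\CC$ is continuous and positive near this set. This gives the last claim.
\endproof

Put $N_R=D_\infty\cup\pi^{-1}\{|z|\ge R\}$. The same computation shows that $\theta$ has no zero on $N_R$ for $R>R_0$. Hence $\Sigma\cap(N_R\times\C)$ is compact. By the lemma, $\kappa\in K(e)$ if and only if $\Sigma\setminus(D_\infty\times\C)$ has a limit point in $D_\infty\times\{\kappa\}$.

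Consider a continuous section of a complex vector bundle whose rank is the dimension of the base. If its zeros in an open set $U$ form a compact set, its {\em index} in $U$ is the signed number of zeros of a small generic perturbation. The index is unchanged by homotopies whose zeros in $U$ stay in a compact subset. The next lemma produces exponents.

\begin{lem}\label{index}
Let $\kappa\in\C$, and let $U\subset Y$ be an open set such that $\omega-\kappa\theta$ has no zero on $\partial U\cap D_\infty$. For each dense $W\subset H_0$ with $\kappa(W)=\kappa$, let $\nu_W$ be the index in $U\cap D_W$ of $\omega-\kappa\theta$, viewed as a section of $E_W$. Let $m_W\ge1$ be the number of hyperplanes not containing $W$. If $\sum m_W\nu_W\ne0$, then $\kappa\in K(e)$.
\end{lem}

\proof
Suppose $\kappa\notin K(e)$. Take a closed disc $\Delta$ centered at $\kappa$ and containing no other number $\kappa(W)$. By (\ref{res}) and compactness, for large $R$ we have
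$$\Sigma\cap(N_R\times\Delta)\subset D_\infty\times\{\kappa\}.$$
So $\Sigma$ misses the boundary of $\Omega=(U\cap\operatorname{int}N_R)\times\operatorname{int}\Delta$.

Choose $e'$ near $e$ so that no finite dense edge has weight zero and the numbers $\kappa'(W)$, for dense $W\subset H_0$, are pairwise distinct. Primes refer to $e'$. If $e'$ is close enough to $e$, then $\Sigma'$ misses $\partial\Omega$, and $\kappa'(W)\in\Delta$ exactly when $\kappa(W)=\kappa$. For these $W$, the section $\omega'-\kappa'(W)\theta$ of $E_W$ still has index $\nu_W$ in $U\cap D_W$.

The set $S=\Sigma'\cap\Omega$ is compact. By (\ref{res}) it avoids the divisors $D_W$ with $W$ finite; remove these from $\Omega$. On the remaining manifold, of dimension $n+2$, the function $h=1/(\ell_1\cdots\ell_d)$ is holomorphic, with divisor $\sum_{W\subset H_0}m_WD_W$. Consider the sections
$$(p,c)\longmapsto\bigl(\omega'(p)-c\theta(p),\ h(p)-\tau\bigr),\qquad\tau\ge0,$$
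of $E\oplus\O$. All their zeros lie in $S$, and there are none when $\tau>\max_S|h|$. So their index is $0$.

For $\tau=0$ the zero set is the union of the sets $S\cap(D_W\times\C)$ with $\kappa(W)=\kappa$. These sets are disjoint by (\ref{res}). Near one of them, $h$ cuts out $D_W\times\C$ with multiplicity $m_W$. On this divisor the residue $c-\kappa'(W)$ cuts out $D_W\times\{\kappa'(W)\}$ transversally. What remains is the section $\omega'-\kappa'(W)\theta$ of $E_W$. Hence this set contributes $m_W\nu_W$ to the index. We get $\sum m_W\nu_W=0$, a contradiction.
\endproof

\section{Exponents at infinity}

\begin{thm}\label{exp}
Let $\A$ be an essential arrangement and let $e\in\C^d$.

(i) One has
$$\{\kappa(W):W\subset H_0\text{ rigid}\}\subset K(e)\subset\{\kappa(W):W\subset H_0\text{ dense}\}.$$

(ii) For real $e$ there are $R,C>0$ such that $\Gamma\cap\{|z|\ge R\}$ is a disjoint union of unbounded sets $\Gamma_\kappa$, $\kappa\in K(e)$, with
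$$C^{-1}|z|^\kappa\le|f_e(z)|\le C|z|^\kappa\quad\text{on }\Gamma_\kappa.$$

(iii) If all $e_i$, $i\ge1$, are positive, the second inclusion in (i) is an equality.

(iv) For any $e$, each nonzero number $\kappa(W)$ with $W\subset H_0$ dense is an exponent for a suitable Hermitian norm.
\end{thm}

\proof
(i) The second inclusion follows from (\ref{res}). For the first, apply Lemma \ref{index} with $U=Y$. By (\ref{euler}) every $\nu_W$ is nonnegative, and it is positive when $W$ is rigid.

(ii) For large $R$, the value $c(z)$ is close to exactly one $\kappa\in K(e)$. This defines $\Gamma_\kappa$. Let $(p,\kappa)\in\Sigma$ with $p\in D_\infty$. By (\ref{res}), the divisors through $p$ have weight $-\kappa$ if they lie at infinity, and weight $0$ otherwise. Hence
$$\log|f_e|-\frac{\kappa}{2}\log(1+|z|^2)$$
extends continuously to a neighborhood of $p$. The estimate follows from Lemma \ref{lift} and the compactness of $\Sigma\cap(N_R\times\C)$.

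(iii) Let $W\subset H_0$ be dense. Regard $\hat W$ as a subspace of $\C^{n+1}$, and let $I=\{i\ge1:H_i\supset W\}$. The $\ell_i$, $i\in I$, define an essential arrangement in $\hat W^\perp$ whose cone is $\A_W$. All its dense edges have nonzero weight. So its logarithmic form has no zero on the boundary of its model, and the zero set, being compact and affine, is finite. This set is nonempty because $\beta(\A_W)\neq0$. Let $y_0$ be one of the zeros. Put
$$\gamma(y)=\sum_{i\in I}e_i\log|\ell_i(y)|,\qquad \alpha(u)=\sum_{H_i\not\supset W}e_i\log|\hat\ell_i(u)|,$$
where $y\in\hat W^\perp$ and $u$ lies on the unit sphere of $\hat W$.

Let $Q$ be a small closed ball about $y_0$; it is a point if $W=H_0$. Let $P=\{\alpha\ge a\}$, where $a<\max\alpha$ is a regular value. Since the weights are positive, $P$ is a compact manifold, possibly with boundary, on which $\alpha$ is smooth. Parametrize part of the sphere of radius $r$ by $z=\sqrt{r^2-|y|^2}\,u+y$. As $r\to\infty$,
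\begin{equation}\label{lim}
\log|f_e(z)|-\kappa(W)\log r\longrightarrow\alpha(u)+\gamma(y)
\end{equation}
uniformly with all derivatives near $P\times Q$.

We use three properties of the rational homology Conley index \cite{Co}, \cite{Mc}. It satisfies the K\"unneth formula for product flows. For an isolated rest point, its Euler characteristic is, up to sign, the index of the vector field. If it is nonzero for an isolating neighborhood, every nearby flow has a complete orbit in that neighborhood.

Consider the ascending gradient flow of $\alpha+\gamma$. The set $P$ is an attracting block, with Conley index $H_*(P)\ne0$. The ball $Q$ isolates $y_0$. Near $y_0$, $\gamma$ is the real part of a holomorphic function with an isolated critical point, so its gradient has nonzero index. Thus $P\times Q$ has nonzero Conley index.

For large $r$, the gradient flow of the left side of (\ref{lim}) therefore has a complete orbit in $P\times Q$, and hence a rest point there. This is a critical point of $|f_e|$ on the sphere of radius $r$, so it lies in $\Gamma$. By (\ref{lim}), $|f_e|$ is comparable to $r^{\kappa(W)}$ at this point. Now (ii) gives $\kappa(W)\in K(e)$.

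(iv) Fix $\kappa\ne0$, and choose $W$ maximal among the dense edges at infinity with $\kappa(W)=\kappa$. Take $x\in\hat W$ with $[x]\in W^\circ$. The linear form
$$\lambda=\kappa^{-1}\sum_{H_i\not\supset W}e_i\,\hat\ell_i/\hat\ell_i(x)$$
on $\hat W$ satisfies $\lambda(x)=1$. Fix a Hermitian norm $\|\cdot\|$ on $\ker\lambda$. Choose the norm on $\C^{n+1}$ so that $|sx+y|^2=|s|^2+\Lambda\|y\|^2$ for $y\in\ker\lambda$, with $\Lambda>0$ large.

Near $[x]$, (Y3) identifies $D_W$ with $W\times Y_{\A_W}$. The section $\omega-\kappa\theta$ of $E_W$ has two components. The one on $Y_{\A_W}$ is $\sum_{i\ge1,\,H_i\supset W}e_i\,d\ell_i/\ell_i$, whose total index is $\beta(\A_W)$. The one on $W$, in the chart $y\mapsto[x+y]$, is
$$\sum_{H_i\not\supset W}e_i\,d\log\hat\ell_i(x+y)-\kappa\,\partial\log(1+\Lambda\|y\|^2).$$
Its coefficient vector is $Ay-\kappa\Lambda\bar y+O(\|y\|^2)$, with a matrix $A$ independent of $\Lambda$. So $y=0$ is a nondegenerate zero for large $\Lambda$.

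Let $U$ be the preimage of a small ball about $[x]$. Then $\nu_W=\pm\beta(\A_W)\ne0$. The other divisors at infinity which meet $\overline U$ belong to edges strictly containing $W$. By maximality and (\ref{res}), they carry no zero of $\omega-\kappa\theta$. Lemma \ref{index} now gives $\kappa\in K(e)$.
\endproof

In the setting of \cite{D} this gives the following sharp form of $M_0$-tameness.

\begin{cor}
Let the weights be positive, and let $\kappa_0>0$ be the least $\kappa(W)$ over the dense edges $W\subset H_0$. For every $R>R_0$ there is $C>0$ such that
$$|f_e(z)|\ge C|z|^{\kappa_0}\qquad\text{for all }z\in\Gamma\text{ with }|z|\ge R.$$
The exponent $\kappa_0$ cannot be increased.
\end{cor}

\proof
By (\ref{res}), $\Sigma$ meets no finite divisor. So $\Gamma\cap\{R\le|z|\le R'\}$ is a compact subset of $M$ for every $R'$. Apply Theorem \ref{exp}, (ii) and (iii).
\endproof

\section{Tame weights}

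By Theorem \ref{exp} (ii), for real $e$ the function $f_e$ is $M_0$-tame exactly when all exponents are positive. It is two-sided tame exactly when $\bigl|\log|f_e|\bigr|\to\infty$ on $\Gamma$. The next lemma shows that only rigid edges matter when $\chi(M)\ne0$, that is, when the cone of $\A$ is irreducible.

\begin{lem}\label{split}
Assume $\chi(M)\ne0$. Let $W\subset H_0$ be dense, and let $J_1,\dots,J_s$ be the index sets of the factors of $\A^W$. Then each $W_j=\bigcap_{i\notin J_j}H_i$ is a rigid edge at infinity, and
$$\kappa(W_j)=\sum_{i\in J_j}e_i,\qquad\kappa(W)=\kappa(W_1)+\dots+\kappa(W_s).$$
\end{lem}

\proof
We have $\hat W=\bigoplus\hat W_j$, and $\A^{W_j}$ is the $j$-th factor of $\A^W$. So only the density of $W_j$ needs proof. Let $r$ be the rank function of the cone on $J=\{0,\dots,d\}$, and let $I=\{i\in J:H_i\supset W\}$.

Suppose $\A_{W_j}$ is reducible. Since $\A_W$ is irreducible, $\A_{W_j}$ has a factor whose index set $G$ is disjoint from $I$. Then $r(G\cup I)=r(G)+r(I)$. Moreover $G$ splits off from the restriction of $\A_{W_j}$ to $\hat W$, so it is a union of sets $J_k$. Therefore
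$$r(J)-r(I)=\bigl(r(G\cup I)-r(I)\bigr)+\bigl(r(J\setminus G)-r(I)\bigr).$$
This gives $r(J)=r(G)+r(J\setminus G)$, contrary to the irreducibility of the cone.
\endproof

\begin{thm}\label{tame}
Let $\A$ be an essential arrangement.

(i) Let $\chi(M)\ne0$ and $e\in\R^d$. Then $f_e$ is $M_0$-tame if and only if $\kappa(W)>0$ for every rigid edge $W\subset H_0$. In that case the least of these numbers is the largest $\kappa$ for which an inequality $|f_e(z)|\ge C|z|^\kappa$, $C>0$, holds on $\Gamma$ near infinity.

(ii) Let $\chi(M)\ne0$ and $e\in\C^d$. Then $f_e$ is two-sided tame if and only if $\kappa(W)\ne0$ for every rigid edge $W\subset H_0$.

(iii) Let $\chi(M)=0$ and $e\in\C^d$. Then $f_e$ is two-sided tame if and only if some factor of the cone of $\A$ has nonzero weight. For real $e$, it is $M_0$-tame for all Hermitian norms if and only if, in addition, $\kappa(W)\ge0$ for every dense edge $W\subset H_0$.
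\end{thm}

\proof
The conditions in (i) and (ii) are necessary by Theorem \ref{exp} (i).

(i) Suppose all rigid edges at infinity have $\kappa(W)>0$. By Lemma \ref{split}, the minimum of $\kappa$ over the dense edges at infinity is attained at a rigid one. By Theorem \ref{exp} (i) this minimum is the least exponent, and Theorem \ref{exp} (ii) gives the claim.

(ii) If $0\in K(e)$, then $\omega$ vanishes at a point of $D_W$ for some dense $W\subset H_0$. Suppose first that the point lies in $D_W^\circ$. Then $\kappa(W)=0$, and by (Y2) the form $\sum_{H_i\not\supset W}e_i\,d\hat\ell_i/\hat\ell_i$ on $\hat W$ has a zero. Contracting with the Euler field of $\hat W_j$ gives $\kappa(W_j)=0$.

Thus the linear relation $\kappa(W_j)=0$ holds on the part of $\XX$ over $D_W^\circ$. Since $\XX$ is a vector bundle, it holds over all of $D_W$. By Lemma \ref{split} the edge $W_j$ is rigid.

(iii) The decomposition of the cone gives
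$$\C^{n+1}=V_0\times V_1\times\dots\times V_s,\qquad\A=\A_0\times\CC_1\times\dots\times\CC_s,\qquad s\ge1.$$
Here the $\CC_j$ are central and irreducible, the cone of $\A_0$ is irreducible, and $V_0$ may be a point. The weights of all factors of the cone add up to zero.

Contraction with the Euler field of $V_j$ shows that the weight of $\CC_j$ vanishes on the part of $\XX$ over $M$, hence on all of $\XX$. So if one of these weights is nonzero, $\omega$ has no zero on $Y$, and $0\notin K(e)$.

Suppose they all vanish. Then $V=V_0\times V_1\times0\times\dots\times0$ is neutral, and so is every neutral edge of the arrangement $\A_0\times\CC_1$ in $V$. Give $V$ the induced norm, with origin at its point nearest to $0$. The Milnor set of $\A_0\times\CC_1$ is then contained in $\Gamma$, and the two functions $c(z)$ differ by a factor tending to $1$. This arrangement has the rigid edge $\P(V_1)$ at infinity, with $\kappa=0$. Theorem \ref{exp} (i) gives $0\in K(e)$.

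The last claim follows from Theorem \ref{exp}, (i) and (iv).
\endproof

\begin{remark}\rm
(i) The criteria in Theorem \ref{tame} (i) and (ii) depend neither on the origin nor on the norm.

(ii) Suppose $H_0,\dots,H_d$ are in general position and $d\ge n+2$. Then $H_0$ is the only dense edge at infinity, and it is rigid. So $f_e$ is $M_0$-tame exactly when $e_1+\dots+e_d>0$, whatever the individual signs.
\end{remark}

\section{Atypical values}

In this section $\chi(M)\ne0$ and $e\in\Z^d\setminus\{0\}$. Write $f=f_e:M\to\C^*$, with fibers $F_t$ and general fiber $F$. A value is {\em atypical} if $f$ is not a smooth trivial fibration over any neighborhood of it.

Let $Z\subset Y$ be the zero set of $\omega$. It meets only divisors of weight zero, so $f$ is holomorphic and nonzero near $Z$. Each point of $Z$ is critical for the restriction of $f$ to its stratum in $(Y,D)$. Hence $f(Z)$ is finite.

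\begin{thm}\label{atyp}
(i) The set of atypical values of $f$ is $f(Z)$. For each of them,
$$(-1)^{n+1}\bigl(\chi(F_t)-\chi(F)\bigr)>0.$$

(ii) Assume that no finite dense edge has weight zero. Then $t\in\C^*$ is atypical if and only if it is a critical value of $f$, or the limit of $f$ along a sequence in $\Gamma$ tending to infinity.
\end{thm}

\proof
Let $t\notin f(Z)$. The closure in $Y$ of the preimage of a small disc about $t$ misses $Z$. Choose a smooth section $v$ of $E^*$ with $\omega(v)=1$ on this closure. The real vector fields given by $\lambda v$, $\lambda\in\C$, are tangent to $D$, so they are complete on $M$. For small $\lambda$, the time one map sends $F_t$ to $F_{t\exp\lambda}$. These maps trivialize $f$ near $t$.

Next we show that $\omega$ has positive index at each connected component $Z_0$ of $Z$. The projection $q:\XX\to\C^d$ is onto by (\ref{euler}). Since $\XX$ is a connected manifold of dimension $d$, the map $q$ is a local isomorphism on a dense open set. Take a neighborhood $U$ of $Z_0$ with $\overline U\cap Z=Z_0$. Take a ball $B$ about $e$ such that no $\omega_{e'}$, $e'\in B$, vanishes on $\partial U$. The image of the nonempty open set $\XX\cap(U\times B)$ contains a regular value $e'$ of $q$. The holomorphic section $\omega_{e'}$ has at least one zero in $U$, and its zeros are isolated. So the index is positive.

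Now let $t\in f(Z)$, and let $\mu_t>0$ be the index of $\omega$ at the part $Z_t$ of $Z$ where $f=t$. To finish (i) we prove
\begin{equation}\label{jump}
\chi(F_t)=\chi(F)+(-1)^{n+1}\mu_t.
\end{equation}
Let $\Delta$ be a small open disc about $t$, and let $T=f^{-1}(\Delta)\subset M$. Since $f$ is a fibration over the punctured disc, additivity of the Euler characteristic with compact supports gives $\chi(T)=\chi(F_t)$.

Let $s_W$ be the canonical section of $\O(D_W)$, and choose smooth metrics on these bundles. Then $\varrho=-\sum\log\|s_W\|^2$ is an exhaustion function of $M$, and $\eta=\partial\varrho$ is a smooth section of $E$ with all residues equal to $-1$. Choose $t'\in\Delta\setminus\{t\}$ and put $\varphi=1/(1-|g|^2)$, where $g$ maps $\Delta$ conformally onto the unit disc and $g(t')=0$. For $\varepsilon>0$, the function $\Psi=\varphi\circ f+\varepsilon\varrho$ is an exhaustion function of $T$, and
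$$\partial\Psi=\psi(f)\,\omega+\varepsilon\eta,\qquad\psi(w)=w\,\partial\varphi/\partial w.$$
The function $\psi$ vanishes only at $t'$, and $|\psi|\to\infty$ at $\partial\Delta$. We count the critical points of $\Psi$ for small $\varepsilon$.

Take a small neighborhood $U$ of $Z_t$ in $Y$, so that $\psi(f)$ is defined and nonzero on $\overline U$. The section $\partial\Psi$ of $E$ has index $\mu_t$ in $U$. It has no zero on $D\cap\overline U$, where its residues are $-\varepsilon$. The passage from $\partial\Psi$ to the real gradient is antilinear, so these critical points contribute $(-1)^{n+1}\mu_t$.

The remaining critical points lie in the compact set $\Pi\subset\overline T\setminus U$ where $\omega$ and $\eta$ are linearly dependent, the closure being taken in $Y$. The form $\omega$ has no zero on $\Pi$. If $p\in\Pi\cap D$, all divisors through $p$ would have the same nonzero weight. Then $f$ would tend to $0$ or to $\infty$ at $p$, contrary to $p\in\overline T$. So $\Pi\subset M$. On $\Pi$ we have $\eta=b\omega$ with $b$ bounded, and the critical points satisfy $\psi(f)=-\varepsilon b$. As $\varepsilon\to0$ they approach $\Pi\cap F_{t'}$, which is the critical set of $\varrho|_{F_{t'}}$.

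In a trivialization $(w,y)$ of $f$ near $t'$, the gradient of $\Psi$ is
$$(\nabla\varphi+\varepsilon\nabla_w\varrho,\ \varepsilon\nabla_y\varrho).$$
After dividing the second component by $\varepsilon$, it converges on compact sets to $(\nabla\varphi,\nabla_y\varrho)$. Since $t'$ is a nondegenerate minimum of $\varphi$, these critical points contribute the total index of $\nabla(\varrho|_{F_{t'}})$, which is $\chi(F)$. The Poincar\'e--Hopf theorem for $\Psi$ now gives (\ref{jump}).

(ii) Critical values lie in $f(Z)$. If $f\to t$ along a sequence in $\Gamma$ tending to infinity, then $c(z)\to0$ by Theorem \ref{exp} (ii). So a subsequence converges to a point of $Z$, and $t\in f(Z)$.

Conversely, let $Z_0$ be a component of $Z$ on which $f=t$. If $Z_0$ meets $M$, then $t$ is a critical value. Otherwise $Z_0\subset D_\infty$ by hypothesis. As its index is positive, $\omega-c\theta$ has zeros tending to $Z_0$ when $c\to0$. For small $c\ne0$ these zeros lie in $M$, by (\ref{res}). They give the required sequence in $\Gamma$.
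\endproof

\section{Line arrangements}

Let $n=1$, and put $d_e=e_1+\dots+e_d$. Suppose the lines fall into $p$ parallel classes, the $j$-th having $k_j$ lines of total weight $d_j$. The dense edges at infinity are the line $H_0$ and the points corresponding to the classes with $k_j\ge2$. These points are rigid, and $H_0$ is rigid exactly when $p\ge3$. For positive weights Theorem \ref{exp} gives
$$K(e)=\{d_e\}\cup\{d_e-d_j:\ k_j\ge2\}.$$
The same numbers appear in the characteristic polynomial of the monodromy at infinity computed in \cite{D},
$$(t-1)(t^{d_e}-1)^{p-2}\prod_j(t^{d_e-d_j}-1)^{k_j-1}.$$
For real weights and $p\ge3$, the function $f_e$ is $M_0$-tame exactly when all these numbers are positive. Here the case $\chi(M)=0$ is that of concurrent lines, where $H_0$ is rigid and is the only dense edge at infinity.

The function $f=x(x-1)y/(y-1)$ has $\chi(M)=1$ and a rigid point at infinity with $\kappa=0$. It has no critical point in $M$. Its fiber $F_t$ is the $x$-line minus $0$, $1$ and the roots of $x(x-1)=t$. So the Euler characteristic jumps from $-3$ to $-2$ at $t=-1/4$, in agreement with Theorem \ref{atyp}.

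Finally, consider $f=(x-ay)/y^2$ with the standard norm. Here $\chi(M)=0$, and $H_0$ is dense but not rigid, with $\kappa(H_0)=-1$. With $u=x/y$, the Milnor set is given by
$$2|u|^2-a\bar u+1=0,$$
which has a solution exactly when $|a|^2\ge8$. Thus $K(e)$ is empty for $|a|^2<8$ and equals $\{-1\}$ otherwise, although the weighted arrangements are all linearly isomorphic. So for mixed signs no combinatorial formula can replace the inclusions in Theorem \ref{exp} (i), and the words ``for all Hermitian norms'' are needed in Theorem \ref{tame} (iii).

\end{document}
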